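\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conj}[equation]{Conjecture}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ang}[1]{\langle #1\rangle}
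\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\shTor}{\mathcal{T}\!\mathit{or}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rank}

\title[Coherent Sheaves on Singular Surfaces]{The Dynamical Mordell-Lang Conjecture\\ for Coherent Sheaves on Singular Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bell, Satriano and Sierra proposed a dynamical Mordell-Lang conjecture for coherent sheaves and proved it for automorphisms of smooth surfaces. We prove it for automorphisms of all quasiprojective surfaces in characteristic zero, and we show that it fails for a finite \'etale self-map of degree two of a surface. The main tool, proved in the appendix, is a theorem of Ailon-Rudnick type for subvarieties of codimension two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

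This paper settles the dynamical Mordell-Lang conjecture for coherent sheaves for surface automorphisms, with no restriction on the singularities, and shows that invertibility cannot be relaxed. Throughout, $k$ is an algebraically closed field of characteristic zero, and varieties are reduced and irreducible.

Recall that the classical dynamical Mordell-Lang conjecture concerns the times at which the orbit of a point meets a closed subvariety. It predicts that these times are eventually periodic, and this is known for \'etale maps \cite{BGT}. A point lies on a proper subvariety exactly when their structure sheaves have a nonzero higher Tor. This led Bell, Satriano and Sierra to the following generalization.

\begin{conj}[{\cite[Conjecture 1.2]{BSS}}]\label{conj}
Let $\sigma$ be an endomorphism of a quasiprojective variety $X$ over $k$, let $\M,\N$ be coherent sheaves on $X$, and let $i\ge1$. Then $\{n\ge 0:\shTor_i^X((\sigma^n)^*\M,\N)\ne0\}$ differs from a finite union of arithmetic progressions by a finite set.
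\end{conj}

Their main result \cite[Theorem 1.3]{BSS} proves this for an automorphism of a \emph{smooth} variety, provided that the variety is a surface or that the automorphism belongs to an algebraic group. We remove smoothness from both cases. Call a subset of $\ZZ$ \emph{tame} if it differs from a finite union of doubly infinite arithmetic progressions by a finite set.

\begin{theorem}\label{thm:main}
Let $\sigma$ be an automorphism of a quasiprojective variety $X$ over $k$. Suppose that
\begin{enumerate}
\item $X$ is a surface, or
\item $\sigma$ lies in an algebraic group acting on $X$.
\end{enumerate}
Then for all coherent sheaves $\M,\N$ and all $i\ge1$, the set $\{n\in\ZZ:\shTor_i^X((\sigma^n)^*\M,\N)\ne0\}$ is tame.
\end{theorem}

Case (2) needs only a small change to the argument of \cite{BSS}; the substance is in case (1).

In the other direction, Bell \cite[Theorem 1.3]{Bell}, adapting a construction of Lee and Nam, recently disproved Conjecture \ref{conj} for a birational endomorphism of $\Aff^3$ that contracts a surface. We show that the conjecture already fails in dimension two, and for \'etale maps, where the classical conjecture is a theorem.

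\begin{theorem}\label{thm:counter}
There are a quasiprojective surface $X$, a finite \'etale morphism $\sigma:X\to X$ of degree two, and closed subschemes $Y,Z\subset X$ such that
$\{n\ge1:\shTor_1^X((\sigma^n)^*\cO_Y,\cO_Z)\neq0\}$ is not eventually periodic.
\end{theorem}

The surface in Theorem \ref{thm:counter} is not normal. We do not decide Conjecture \ref{conj} for arbitrary endomorphisms of smooth surfaces, a case that contains the classical conjecture for those surfaces.

Here is the difficulty in Theorem \ref{thm:main}(1). At any one point of $X$, the vanishing of Tor is controlled by $p$-adic interpolation (\S\ref{sec:point}). Along a curve of singularities, however, Tor can be supported on a finite set that moves with $n$. In \S\ref{sec:surfaces} we identify this set as the common zero locus of some functions built from the jets of $\sigma^n$ along the curve. Whether it is empty is a problem of unlikely intersections. For one class of automorphisms, classified in \S\ref{sec:twist}, the functions involve truncated theta series; these are treated in \S\ref{sec:q}. The other hard cases are covered by the next result, which is proved in the appendix.

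\begin{theorem}\label{thm:AR}
Let $C$ be a smooth affine curve over $k$. Let $v_1,\dots,v_r\in\cO(C)^*$ be multiplicatively independent modulo $k^*$, and let $c_1,\dots,c_s\in k^*$ be multiplicatively independent. Define
\[
\gamma_n:C\to C\times\Aff^1\times\Gm^s\times\Gm^r,\qquad \gamma_n(x)=(x,n,c^n,v(x)^n).
\]
If $Z$ is a closed subset of the target of codimension at least two, then there is a finite subset of $C$ that contains $\gamma_n^{-1}(Z)$ for all but finitely many $n\in\ZZ$.
\end{theorem}

The equations $v_1^n=v_2^n=1$ are those of Ailon and Rudnick \cite{AR}; see \cite{Ost} for extensions. Another special case is Levin's question on points of a curve having a power on a second curve, partially answered by Bays and Habegger \cite{BH}. Questions of this kind are closely related to the Zilber-Pink conjecture, for which proofs have recently been announced (see \cite{OAI} for abelian varieties, and the discussion in \cite{ZP}). We do not use these announcements, and we claim no priority for the cases of Theorem \ref{thm:AR} that they would imply. Our proof starts from the bounded height theorem of Amoroso, Masser and Zannier \cite{AMZ}.

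Case (2) of Theorem \ref{thm:main} is proved in \S\ref{sec:group}, and Theorem \ref{thm:counter} in \S\ref{sec:counter}.

\medskip
\noindent\textbf{Notation.} We write $\M^{\sigma^n}=(\sigma^n)^*\M$. ``Almost all $n$'' means all but finitely many $n\in\ZZ$. Tame sets form a Boolean algebra, and tameness can be checked on residue classes. In particular, we may replace $\sigma$ by $\sigma^m$ if we treat each of $\M,\dots,\M^{\sigma^{m-1}}$. By the Skolem-Mahler-Lech theorem, if $c_1,\dots,c_s$ are multiplicatively independent, then $(n,c^n)$ avoids any given proper closed subset of $\Aff^1\times\Gm^s$ for almost all $n$. So a constructible condition on $(n,c^n)$ defines a finite or cofinite set. We also use Cassels' theorem \cite{Cas} that a finitely generated subring of $k$ embeds in $\ZZ_p$ for infinitely many $p$.

\section{Tor at a single point}\label{sec:point}

We follow the strategy of \cite[\S\S2--4]{BSS}, using Poonen's interpolation formula \cite{Poo}. Working modulo powers of the ideal of a point makes regularity unnecessary.

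\begin{proposition}\label{prop:point}
Let $\sigma$ be an automorphism of a quasiprojective variety $X$, let $\M,\N$ be coherent, and let $i\ge0$. For every point $x\in X$, closed or not, the set $\{n:\shTor_i^X(\M^{\sigma^n},\N)_x\ne0\}$ is tame.
\end{proposition}

\begin{proof}
Tor commutes with flat base change, so after extending $k$ we may assume $x\in X(k)$. Spread out the data, including $\sigma^{-1}$, over a finitely generated ring, and embed that ring in $\ZZ_p$ with $p$ odd. Let $\cO$ be the local ring of the resulting $\ZZ_p$-scheme at the reduction of $x$. Let $J\subset \cO$ be the ideal of the section $x$, and put $\fm=(p)+J$. Passing to an iterate, we may assume that $\sigma$ fixes the reduction of $x$ and acts trivially on the finite ring $\cO/\fm^2$. Then $\Delta=\sigma^*-1$ maps $\fm^j$ into $\fm^{j+1}$.

Put $R_l=(\cO/J^l)[1/p]$, so that $\widehat R=\varprojlim R_l$ is the completed local ring of the generic fibre at $x$. Put $A=\QQ_p\ang z$ and $B=\varprojlim A\otimes_{\QQ_p}R_l$. The ring $B$ is a quotient of a formal power series ring over $A$. It is noetherian and $J$-adically complete, with $B/JB=A$ and $B/(z-n)B=\widehat R$. The image of $\fm^j$ in $\cO/J^l$ is divisible by $p^{j-l}$ for $j\geq l$, so
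\[
\Phi(f)=\sum_{j\ge0}\binom zj\Delta^jf
\]
converges in each $A\otimes R_l$. It specializes to $(\sigma^n)^*f$ at $z=n$ for every $n\in\ZZ$. Hence $\Phi:\cO\to B$ is a ring homomorphism.

Let $F_\bullet$ be a resolution of the stalk of $\M$ by finite free $\cO$-modules, and let $N$ be the stalk of $\N$. Put $C_\bullet=(F_\bullet\otimes_{\Phi}B)\otimes_{\cO}N$, where the second product uses the constant map $\cO\to B$. Then $C_\bullet/(z-n)$ computes the completion of the Tor module in question. A prime of $B$ contains at most one of the elements $z-n$. So for almost all $n$, the element $z-n$ is a nonzerodivisor on $B\otimes N$ and on $H_{i-1}(C_\bullet)$, and then
\[
H_i(C_\bullet/(z-n))=H/(z-n)H,\qquad H=H_i(C_\bullet).
\]
By Nakayama's lemma, this vanishes exactly when $(H/JH)/(z-n)$ does. Since $H/JH$ is a finite module over the principal ideal domain $A$, the answer is the same for almost all $n$.
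\end{proof}

Taking $i=0$ recovers the automorphism case of \cite{BGT}. Applied to translations, it gives the following.

\begin{corollary}\label{cor:group}
If $g$ is an element of an algebraic group $G$ and $Z\subseteq G$ is constructible, then $\{n:g^n\in Z\}$ is tame.
\end{corollary}

\section{Common zeros along a $q$-difference equation}\label{sec:q}

Fix $q\in k^*$ that is not a root of unity, a monomial $A(t)=ct^a$ with $c\neq0$ and $a>0$, and a vector $b\in k[t^{\pm1}]^l$. Let $\tau(t,w)=(qt,A(t)w+b(t))$, an automorphism of $\Gm\times\Aff^l$. For $n\in\ZZ$ write
\[
\tau^n(t,w)=(q^nt,\ \alpha_n(t)w+\beta_n(t)),\qquad \alpha_n(t)=c^nq^{an(n-1)/2}t^{an}.
\]
Let $G=\Gm^3\times\Aff^l$, with coordinates $(t,x,\alpha,\beta)$. In this section we put $\gamma_n(t)=(t,q^n,\alpha_n(t),\beta_n(t))$, and $F_n=F\circ\gamma_n\in k[t^{\pm1}]$ for $F\in\cO(G)$.

\begin{proposition}\label{prop:q}
For $F\in\cO(G)$, either $F_n=0$ for all $n$, or $F_n\ne0$ for almost all $n$. If $Z\subseteq G$ is closed and $S\subset k^*$ is finite, then the set
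\[
\{n:\gamma_n(t)\in Z\text{ for some }t\in k^*\text{ with }t\notin S,\ q^nt\notin S\}
\]
is tame.
\end{proposition}

The equation $\psi(qt)=A\psi(t)+b$ has a unique solution $\psi^0\in k((t))^l$ and a unique solution $\psi^\infty\in k((t^{-1}))^l$, both found by iteration. Their coefficients lie in the ring generated by $q^{\pm1}$, $c^{\pm1}$ and the coefficients of $b$. Every solution satisfies
\begin{equation}\label{eq:beta}
\beta_n(t)=\psi(q^nt)-\alpha_n(t)\psi(t).
\end{equation}
Suppose that $\lambda\cdot\psi^0$ is rational for a constant vector $\lambda\ne0$. Its poles in $k^*$ form a finite $q$-stable set, so it is a Laurent polynomial. Then \eqref{eq:beta} expresses $\lambda\cdot\beta_n$ through $t,q^n,\alpha_n$, and we can lower $l$. We therefore assume that there is no such $\lambda$. This is a linear independence condition, so it is unaffected by changing the field of constants.

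We need three lemmas. The first is a standard argument of Ostrowski type.

\begin{lemma}\label{lem:indep}
Let $K$ be a field of definition of $\tau$ and let $m\ge1$. Suppose that $\psi$ solves $\psi(q^mt)=\alpha_m\psi+\beta_m$ in a field over $K(t)$ to which $t\mapsto q^mt$ extends. Then the components of $\psi$ are algebraically independent over $K(t)$.
\end{lemma}

\begin{proof}
Otherwise, take a monic relation $P\in K(t)[X]$ with least leading monomial in a graded order, and let $e$ be its degree. Let $P'$ be obtained from $P$ by substituting $q^mt$ for $t$. Minimality gives $P'(\alpha_mX+\beta_m)=\alpha_m^eP(X)$, so the coefficients in degree $e$ are constant. A suitable partial derivative of order $e-1$ is $L=\lambda\cdot X-\varphi(t)$, with $\lambda\neq0$ constant, and it satisfies $L'(\alpha_mX+\beta_m)=\alpha_mL(X)$. Thus $\varphi(q^mt)=\alpha_m\varphi+\lambda\cdot\beta_m$. The only solution of this equation in $K((t))$ is $\lambda\cdot\psi^0$, which is not rational.
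\end{proof}

In the next two lemmas, $p$ is odd and $\fo$ is the ring of integers of a finite extension of $\QQ_p$.

\begin{lemma}\label{lem:disc}
Let $I$ be an ideal and $g$ an element of $\fo\ang z[[T]]$. The set of $n\in\ZZ$ for which there is $T_0\in\Qbar_p$ with $|T_0|<1$, $I(n,T_0)=0$ and $g(n,T_0)\ne0$ is tame.
\end{lemma}

\begin{proof}
Since $\ZZ_p$ is compact, it suffices to show that the condition is constant on a punctured neighbourhood of each point of $\ZZ_p$. Translate the point to $0$ and work in the regular local ring $\fo[[z,T]]$. We may assume that $I$ is a prime not containing $pg$. The case $I=0$ is clear. If $I$ has height two, then the quotient by $I$ is finite over $\fo$, so $I$ has finitely many zeros. If $I=(h)$, then $h$ and $g$ have finitely many common zeros for the same reason, and $g$ may be ignored. If $I=(z)$, there are no zeros with $z\ne0$. Otherwise $h(0,T)\ne0$, and for small $z$ the series $h(z,T)$ has the same Weierstrass degree as $h(0,T)$, hence the same number of zeros.
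\end{proof}

\begin{lemma}\label{lem:interp}
Suppose that $q,c\in\fo^*$ and that $b$ and $F$ have coefficients in $\fo$. Let $t_0\in\fo^*$, and let $\pi\in\fo$ satisfy $0<|\pi|<1$. There is $N\ge1$ such that, for each $j$, the functions $F_{j+Nz}(t_0+\pi T)$ with $z\in\ZZ$ are the specializations of one element of $\fo\ang{z,T}$.
\end{lemma}

\begin{proof}
Choose $N$ with $|q^N-1|\le|p\pi|$, and put $t=t_0+\pi T$. Modulo $p$, the map $\tau^N$ fixes $T$ and acts on $w$ by an invertible affine map over the finite ring generated by $\fo/p$ and $\pi T$. After replacing $N$ by a multiple, $\tau^N$ is therefore the identity modulo $p$. The series $\sum_i\binom zi((\tau^N)^*-1)^i$ then interpolates $q^{Nz}$, $\alpha_{Nz}$ and $\beta_{Nz}$, the first two by units. Compose with $\tau^j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:q}]
For $F\ne0$ write
\[
F^\natural=F(t,x,\alpha,X-\alpha Y)=\sum_{j=j_0}^{j_1}\alpha^jF^{[j]}(t,x,X,Y),\qquad F^{[j_0]}F^{[j_1]}\ne0 .
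\]
By Lemma \ref{lem:indep}, a nonzero $F^{[j]}$ remains nonzero when we substitute $X=\psi(xt)$ and $Y=\psi(t)$, for $\psi=\psi^0$ or $\psi^\infty$. The leading coefficient of the resulting series in $t^{\pm1}$ is nonzero at $x=q^n$ for almost all $n$. So we can read off the orders of $F_n$ at $0$ and $\infty$ from \eqref{eq:beta}. For almost all $n$, we find that $F_n$ is nonzero and has
\begin{equation}\label{eq:count}
a|n|(j_1-j_0)+O(1)
\end{equation}
zeros in $k^*$, counted with multiplicity. This proves the first assertion.

For the second, we may assume that $Z$ is irreducible and $Z\neq G$. Let $R\subset k$ be a finitely generated ring of definition in which $q$, $c$ and the elements of $S$ are units.

Suppose first that $Z$ is a hypersurface $F=0$. If $j_0=j_1$, then setting $Y=0$ shows that $\alpha^{-j_0}F$ does not involve $\alpha$, and it follows that it does not involve $\beta$ either. The condition on $q^n$ is then constructible. If $j_0<j_1$, then \eqref{eq:count} tends to infinity, and it suffices to bound the multiplicities of $F_n(t)$ and $F_n(q^{-n}t)$ at each $t_0\in S$. Embed $R$ in some $\ZZ_p$. By Lemma \ref{lem:interp}, on each class of a suitable modulus both are given by nonzero analytic functions of $z\in\ZZ_p$ and of $t$ near $t_0$. Some Taylor coefficient at $t_0$ is then a nonzero element of a Tate algebra in $z$, and so has finitely many zeros. This gives the bound.

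Now suppose that $Z$ has codimension at least two. So does its preimage in $(t,x,\alpha,X,Y)$-space. After enlarging $R$, the $F^\natural$ attached to equations $F$ of $Z$ therefore generate an ideal containing a nonzero polynomial $\rho(t,x,X,Y)$. We will choose an embedding $R\to\ZZ_p$ with $p>\max(a,2)$, and sort the solutions $t$ by absolute value.

\emph{Solutions with $|t|\ne1$.} We treat $|t|<1$; the case $|t|>1$ is identical, with $\psi^\infty$ in place of $\psi^0$. Let $\cA=R[x^{\pm1}]((t))$. Let $I\subseteq\cA[\alpha^{\pm1}]$ be generated by the $F^\natural(t,x,\alpha,\psi^0(xt),\psi^0(t))$. By Lemma \ref{lem:indep}, $\rho$ gives a nonzero element of $I\cap\cA$. For any embedding of $R$, the solutions with $0<|t|<1$ are the $t$ for which some minimal prime $\mathfrak p$ of $I$ vanishes at $(t,q^n,\alpha_n(t))$. Put $\mathfrak q=\mathfrak p\cap\cA\neq0$. If $\mathfrak q$ generates $\mathfrak p$, then $\alpha$ plays no role, and Lemma \ref{lem:disc} applies on each class modulo $p-1$, with $T=g=t$.

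Otherwise $\mathfrak p$ contains an element $\sum_{j=0}^eh_j\alpha^j$ with $h_0,h_e\notin\mathfrak q$. Every prime containing $\mathfrak q+(h_0h_e)$ has height at least two. With $K=\operatorname{Frac}R$, the ring $K[x^{\pm1}]((t))$ has dimension one and is flat over $\cA$. By going-down, $\mathfrak q+(h_0h_e)$ generates its unit ideal. Truncating the coefficients in an expression of $1$, we obtain an element of $1+tR'[x^{\pm1}][[t]]$, where $R'$ is obtained by inverting one element of $R$. Thus $\mathfrak q+(h_0h_e)$ generates the unit ideal of $R'[x^{\pm1}]((t))$.

Choose one $R'$ that works for all these primes, at $0$ and at $\infty$, and embed $R'$ in $\ZZ_p$. There is then a constant $\kappa$ such that $|h_j|\le|t|^{-\kappa}$ and $|h_0|,|h_e|\ge|t|^\kappa$ at every zero of $\mathfrak q$ with $|x|=1$ and $0<|t|<1$. At a zero of $\mathfrak p$ this forces $|t|^{2\kappa}\le|\alpha|\le|t|^{-2\kappa}$. Since $|\alpha_n(t)|=|t|^{an}$, only finitely many $n$ arise from such a prime $\mathfrak p$.

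\emph{Solutions with $|t|=1$.} We show that, for almost all $n$, these lie in a fixed finite union of discs of radius $r=p^{-1/3}$. Lemmas \ref{lem:interp} and \ref{lem:disc}, applied on slightly larger discs with $g=\prod_{s\in S}(t-s)(q^nt-s)$, then finish the proof.

Put $m=p-1$. The map $\gamma_{j+n}$ is $\gamma_n$ followed by an automorphism of $G$ depending only on $j$. Changing $Z$ and $\rho$, we may thus assume $n=mz$. The roots of $\alpha_m(t)=1$ are distinct modulo $p$. Let $U$ be the connected affinoid obtained from $\{|t|=1\}$ by removing the open discs of radius $r$ around these roots. On $U$ we have $|1-\alpha_m|\ge r$, and the operator $\nabla\psi=\psi(q^mt)-\psi(t)$ has norm at most $|q^m-1|/r\le r^2$. So
\[
\psi\longmapsto(\beta_m-\nabla\psi)/(1-\alpha_m)
\]
is a contraction of $\cO(U)^l$. Its fixed point $\psi$ satisfies \eqref{eq:beta} for $n\in m\ZZ$. Every solution $t\in U$ is therefore a zero of
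\[
\varrho(z,t)=\rho\bigl(t,q^{mz},\psi(q^{mz}t),\psi(t)\bigr)\in\cO(U)\ang z .
\]
Since $t$ and $q^{mz}t$ are local coordinates, Lemma \ref{lem:indep} gives $\varrho\ne0$. For $z_0\in\ZZ_p$, write $\varrho=(z-z_0)^e\varrho_1$ with $\varrho_1(z_0,\cdot)\ne0$. The function $\varrho_1(z_0,\cdot)$ has finitely many zeros, and it is bounded away from zero outside the open discs of radius $r$ around them. These discs contain all the zeros of $\varrho(z,\cdot)$ for $z\ne z_0$ close to $z_0$. The claim follows from the compactness of $\ZZ_p$.
\end{proof}

\section{Automorphisms with a twisted invariant curve}\label{sec:twist}

Let $\sigma$ be an automorphism of a normal quasiprojective surface $Y$, and let $\Gamma\subset Y$ be a $\sigma$-stable curve. Suppose that the non-periodic points of $\Gamma$ form an open subset $\Gamma^\circ\cong\Gm$, on which $\sigma$ acts by $t\mapsto qt$. Then $q$ is not a root of unity, and $Y$ is smooth along $\Gamma^\circ$. A uniformizer $y$ of $\cO_{Y,\Gamma}$ has a \emph{multiplier} $u=(\sigma^*y/y)|_\Gamma\in k(t)^*$. Changing $y$ multiplies $u$ by a function $g(qt)/g(t)$, so $\ord_{t=0}u$ does not depend on $y$. We call it the \emph{twist} of $\Gamma$. Since line bundles on $\Gm$ are trivial, $y$ can be chosen so that $u$ is a monomial.

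We use the following fact about a birational self-map of a surface (see \cite[\S3]{Can} and \cite[Theorem 0.2]{DF}). If it fixes a nonzero class of square zero in the Picard-Manin space, then its dynamical degree is $1$. In that case it is birationally conjugate to an automorphism of a smooth projective surface, or it preserves a fibration by rational curves.

\begin{proposition}\label{prop:twist}
Suppose that $\Gamma$ has twist $a\ne0$. Then $k(Y)=k(t,w)$, where $\Gamma$ is the place $w=\infty$ over $k(t)$, and
\[
\sigma^*t=qt,\qquad \sigma^*w=A(t)w+b(t),\qquad A=ct^{-a},\quad b\in k[t^{\pm1}].
\]
Moreover, either $\Gamma$ is the only $\sigma$-stable curve in $Y$, or we can take $b=0$ and the only other one is $w=0$.
\end{proposition}

\begin{proof}
Removing finitely many periodic points, we assume that $Y$ is smooth and $\Gamma=\Gamma^\circ$.

\emph{Step 1: $\sigma$ preserves a fibration by rational curves.} The map $\sigma$ is not conjugate to an automorphism of a smooth projective surface. If it were, equivariant blow-ups would make $\Gamma$ a smooth complete curve, and a local equation at $t=0$ would show that $a=0$. This excludes nonnegative Kodaira dimension, by uniqueness of the minimal model. An irrational ruled surface has a unique ruling. So we may assume that $Y$ is rational, and it suffices to find a nonzero fixed class of square zero.

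Take a smooth projective compactification of $Y$ whose boundary is a divisor. Let $\mathcal K$ be the space of $\QQ$-divisors supported on the boundary and orthogonal to every boundary component. Pullback under blow-ups of boundary points identifies these spaces, so $\sigma$ acts on $\mathcal K$.

We may assume that the end $t=0$ of $\Gamma$ has local coordinates $(t,y)$ in which $\Gamma$ is $y=0$ and the boundary is $D_0=\{t=0\}$. Blowing up this end repeatedly produces divisors $D_1,D_2,\dots$, and $\ord_{D_s}$ is the monomial valuation with weights $(1,s)$. For large $s$, the initial form of a given rational function is its term of least order in $y$ and then in $t$. The initial forms of $\sigma^*t$ and $\sigma^*y$ are thus constant multiples of $t$ and $t^ay$. It follows that
\[
\ord_{D_s}\circ\,\sigma^*=\ord_{D_{s+a}}\qquad\text{for large }s.
\]
The functional $\ord_{D_s}$ on $\mathcal K$ is independent of $s$, and is therefore $\sigma$-invariant.

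Suppose that this functional is zero. Then, on any model containing $D_s$, there is a boundary $\QQ$-divisor $Z_s$ with $Z_s\cdot F=\ord_{D_s}F$ for all boundary divisors $F$; compare the dual classes in \cite{FJ}. It is unique modulo $\mathcal K$ and compatible with pullback. Hence $Z_s^2$ depends only on $Y$ and the valuation, and $Z_{s+a}^2=Z_s^2$ for large $s$. But we can take $Z_{s+1}$ to be the pullback of $Z_s$ minus $D_{s+1}$, which gives $Z_{s+1}^2=Z_s^2-1$. This is a contradiction.

So $1$ is an eigenvalue of $\sigma$ on $\mathcal K$. Let $F\ne0$ be a fixed element; it satisfies $F^2=0$. If $F$ is not numerically trivial, we are done. Otherwise a multiple of $F$ is the divisor of a nonconstant function $g$ with $\sigma^*g\in k^*g$, and we use the class of a fibre of $g$.

\emph{Step 2: the normal form.} Write $k(Y)=K(w)$, where $K$ is the $\sigma$-stable function field of a curve. Suppose that $\ord_\Gamma$ is nontrivial on $K$, and let $g\in K$ be a local parameter at its centre. Then $(\sigma^*g/g)|_\Gamma$ is constant, although its order at $t=0$ is $a\ord_\Gamma g\neq0$. So $\ord_\Gamma$ is trivial on $K$, and $K$ embeds equivariantly in $k(\Gamma)=k(t)$. The ramification points of this extension form a finite $q$-stable set, so $K=k(t^e)$ for some $e\geq1$.

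Over $k(t)$, the closed point $\Gamma$ of $\PP^1_K$ splits into $e$ rational points. All of them are $\sigma$-stable, with twist $a$. But two stable rational points can be moved to $0$ and $\infty$, where they have inverse multipliers. Hence $e=1$. Placing $\Gamma$ at $w=\infty$ and rescaling $w$ gives the stated form, with $b\in k(t)$.

Adding $\varphi(t)$ to $w$ changes $b$ by $\varphi(qt)-A\varphi(t)$. We may thus arrange that $b$ has at most one pole in each $q^\ZZ$-orbit in $k^*$. Write $(\sigma^n)^*w=\alpha_nw+\beta_n$. If a pole remains, then $\beta_n$ has at least $n$ poles in $k^*$ for $n>0$. On the other hand, $t$ and $y=1/w$ give local coordinates on $Y$ along $\Gamma$ outside a finite set $S$. The coefficient $-\beta_n/\alpha_n^2$ of $y^2$ in $(\sigma^n)^*y$ is then regular outside $S\cup q^{-n}S$. So $b\in k[t^{\pm1}]$.

\emph{Step 3: other stable curves.} Let $\nu$ be the valuation of another stable curve. If $\nu$ is nontrivial on $k(t)$, then its centre is $0$ or $\infty$, and $\nu(A)\neq0$. Let $\psi_N$ be the truncations of the formal solution of $\psi(qt)=A\psi+b$ at that point. Then
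\[
\sigma^*(w-\psi_N)=A(w-\psi_N)+\varepsilon_N,\qquad \nu(\varepsilon_N)\to\infty .
\]
Since $\nu\circ\sigma^*=\nu$, we get $\nu(w-\psi_N)\to\infty$. So $k(t)$ is $\nu$-adically dense in $k(Y)$, and $\nu$ has residue field $k$, which is absurd.

Thus $\nu$ is given by a monic irreducible $h\in k(t)[w]$ with $\sigma^*h=A^{\deg h}h$. The mean $\varphi\in k(t)$ of the roots of $h$ solves $\varphi(qt)=A\varphi+b$, and replacing $w$ by $w-\varphi$ makes $b=0$. The constant term of any such $h$ now satisfies $h_0(qt)=A^{\deg h}h_0(t)$. Hence $h_0=0$ and $h=w$.
\end{proof}

\section{Theorem \ref{thm:main} for surfaces}\label{sec:surfaces}

Let $X$ be a surface, and let $\nu:\widetilde X\to X$ be its normalization, to which $\sigma$ lifts. We first replace Tor by a cokernel supported on the non-normal locus. We then present this cokernel by a matrix of jets, and finally go through the possible shapes of the jets.

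Replacing $\M$ by a syzygy in a resolution by vector bundles, we may assume that $i=1$. Choose exact sequences
\[
0\to\cP\to\cF\to\M\to0,\qquad 0\to\cQ\to\cG\to\N\to0,
\]
with $\cF,\cG$ locally free. Let $\widetilde\cP,\widetilde\cQ$ be $\nu^*\cP,\nu^*\cQ$ modulo torsion, and put
\[
\mathcal L_n=\nu_*(\widetilde\cP^{\sigma^n}\otimes\widetilde\cQ),\qquad
\cD_n=\operatorname{coker}(\cP^{\sigma^n}\otimes\cQ\to\mathcal L_n).
\]
The conductor of $\nu$ kills $\cD_n$. Let $S\subset X$ be a finite set outside which $\cP,\cQ$ are Cohen-Macaulay, $\widetilde X$ is smooth, and $\widetilde\cP,\widetilde\cQ$ are locally free. Call a closed point $x$ \emph{$n$-admissible} if $x\notin S$ and $\sigma^n(x)\notin S$. We write $H^j_x$ for local cohomology at $x$.

\begin{lemma}\label{lem:depth}
If $x$ is $n$-admissible, then $H^0_x(\shTor_1^X(\M^{\sigma^n},\N))\cong H^0_x(\cD_n)$.
\end{lemma}

\begin{proof}
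Work at $x$. Inside $\cF^{\sigma^n}\otimes\cG$, let $\mathcal Z=(\cP^{\sigma^n}\otimes\cG)\cap(\cF^{\sigma^n}\otimes\cQ)$, and let $\mathcal B$ be the image of $\cP^{\sigma^n}\otimes\cQ$. Then $\Tor_1=\mathcal Z/\mathcal B$. The module $\mathcal Z$ is the kernel of a map from a module of depth two to a torsion-free module, so $H^0_x(\mathcal Z)=H^1_x(\mathcal Z)=0$. Hence $H^0_x(\mathcal Z/\mathcal B)\cong H^1_x(\mathcal B)$. Since $\mathcal B$ is $\cP^{\sigma^n}\otimes\cQ$ modulo torsion, we also have $\cD_n=\mathcal L_n/\mathcal B$. As $\mathcal L_n$ has depth two, $H^0_x(\cD_n)\cong H^1_x(\mathcal B)$.
\end{proof}

An associated point of $\shTor_1^X(\M^{\sigma^n},\N)$ is either closed, or is the generic point of one of the finitely many curves along which $\N$ is not locally free. Proposition \ref{prop:point} handles these generic points and the points of $S$. Applied to $\sigma^{-1}$, with $\M$ and $\N$ interchanged, it also handles the points of $\sigma^{-n}(S)$. If $X$ is normal, then $\cD_n=0$ and we are done. In general, we add the isolated non-normal points to $S$. It remains to prove, for each curve $\Gamma$ in the non-normal locus and all sufficiently large finite $S$, that
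\[
T(\Gamma)=\{n:H^0_x(\cD_n)\ne0\text{ for some $n$-admissible }x\in\Gamma\}
\]
is tame. We may pass to an iterate of $\sigma$ before making these choices. We thus assume that $\sigma$ preserves $\Gamma$ and each curve $\Gamma_j\subset\widetilde X$ above it, and that it acts either trivially on all of them or with infinite order on all of them.

Choose $\theta\in\cO_{X,\Gamma}$ nonconstant on $\Gamma$, and uniformizers $y_j$ of $\cO_{\widetilde X,\Gamma_j}$. Identify the completion of $\cO_{\widetilde X,\Gamma_j}$ with $k(\Gamma_j)[[y_j]]$, using the unique coefficient field that contains $k(\theta)$. Write $[f]_l$ for the coefficient of $y_j^l$ in $f$. Let $C\to\Gamma\smallsetminus S$ be the Galois closure of the covers $\Gamma_j\to\Gamma$, which is \'etale for large $S$. Let $\phi$ run over all maps $C\to\Gamma_j$ over $\Gamma$, for all $j$. A point of $C$ is $n$-admissible if its image is.

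\begin{lemma}\label{lem:matrix}
For large $S$ there are matrices $\mathbf A_n$ of fixed size with the following properties. The entries are fixed $\cO(C)$-linear combinations of finitely many sequences $\phi^*[(\sigma^n)^*f]_l$, with $f\in\cO_{\widetilde X,\Gamma_j}$. They are regular at every $n$-admissible $x\in C$, and $\cD_n$ has nonzero $H^0$ at the image of $x$ if and only if $\rk\mathbf A_n(x)<\rk\mathbf A_n$.
\end{lemma}

\begin{proof}
Choose an affine open set $V\subset X$ that meets $\Gamma$ and is so small that, over $V$:
\begin{itemize}
\item $\Gamma$ is smooth, and $\theta$ is regular and restricts to an \'etale function on $\Gamma$;
\item $\nu^{-1}(\Gamma)$ is the disjoint union of the $\Gamma_j$, and these are \'etale over $\Gamma$;
\item $(\theta,y_j)$ are \'etale coordinates on $\widetilde X$ along $\Gamma_j$;
\item $\widetilde\cP$ and $\widetilde\cQ$ are free, and the conductor contains the ideal of $m\sum\Gamma_j$ for some $m$.
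\end{itemize}
Assume $S\supseteq\Gamma\smallsetminus V$. Fix bases of $\widetilde\cP$ and $\widetilde\cQ$, and generators $p_a$ of $\cP(V)$ and $q_b$ of $\cQ(V)$. Let $g$ run over the monomials of degree less than $m$ in a set of generators of the ideal of $\Gamma\cap V$.

Let $x\in\Gamma$ be $n$-admissible, and put $\Lambda=k[[\theta-\theta(x)]]$. Modulo the conductor, the $g$ generate $\widehat\cO_{X,x}$ as a $\Lambda$-module. So the completion of $\cD_n$ at $x$ is the quotient of the free $\Lambda$-module
\[
\bigoplus_{\tilde x\mapsto x}\bigl(\Lambda[y_j]/(y_j^m)\bigr)^{\rk\cP\cdot\rk\cQ}
\]
by the span of the vectors $g\,(\sigma^n)^*p_a\otimes q_b$. Here $\widetilde\cP^{\sigma^n}$ is trivialized by pulling back the basis of $\widetilde\cP$. Let $\mathbf A_n$ be the matrix of these vectors, with the points $\tilde x$ labelled by the maps $\phi$. Its entries have the stated form, the $f$ being the coordinates of the $p_a$. Finally, $H^0_x(\cD_n)$ is the $\Lambda$-torsion of the cokernel, which is nonzero exactly when the rank drops at $x$.
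\end{proof}

Taking minors, it now suffices to prove two statements about sequences in the ring generated by the entries of $\mathbf A_n$.
\begin{enumerate}
\item[(a)] For each such sequence $(f_n)$, the set $\{n:f_n=0\}$ is tame.
\item[(b)] For finitely many such sequences, the set of $n$ for which they have a common $n$-admissible zero is tame.
\end{enumerate}

An \emph{exponential sequence} on a smooth affine curve $C$ is a finite sum of sequences $a\,n^eu^n$, with $a\in\cO(C)$, $e\geq0$, and \emph{base} $u\in\cO(C)^*$. The appendix deduces the following from Theorem \ref{thm:AR}.

\begin{corollary}\label{cor:AR}
Let $f^{(1)},\dots,f^{(l)}$ be exponential sequences on $C$. Let $g$ be an exponential sequence with constant bases such that $g_n\ne0$ for all $n$. Then $\{n:f^{(1)}_n=0\}$ is tame, and so is the set of $n$ for which the $f_n^{(j)}$ have a common zero at which $g_n$ does not vanish.
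\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
We verify (a) and (b) in four cases.

\emph{Case 1: $\sigma$ acts trivially on the $\Gamma_j$.} Let $u=(\sigma^*y_j/y_j)|_{\Gamma_j}$. For $g$ in the coefficient field we have $\sigma^*g=\sum_i\frac1{i!}\frac{d^ig}{d\theta^i}(\sigma^*\theta-\theta)^i$. It follows that
\[
[\sigma^*f]_l=u^l[f]_l+\sum_{l'<l}\partial_{l,l'}[f]_{l'}
\]
for fixed differential operators $\partial_{l,l'}$. The ring of sequences $k(\Gamma_j)[n,u^{\pm n}]$ is closed under differentiation and under solving $f_{n+1}-u^lf_n=h_n$. By induction on $l$, it contains $[(\sigma^n)^*f]_l$. For large $S$, the entries of $\mathbf A_n$ are therefore exponential sequences on $C$. Every point of $C$ is admissible, and Corollary \ref{cor:AR} applies with $g=1$.

In the remaining cases, $\sigma$ has infinite order on $\Gamma$. Let $\Gamma^\circ$ and $\Gamma_j^\circ$ be the sets of non-periodic points. Every finite $\sigma$-stable set consists of periodic points. So these curves are smooth, $\widetilde X$ is smooth along the $\Gamma_j^\circ$, and the $\Gamma_j^\circ$ are disjoint and finite \'etale over $\Gamma^\circ$. For the same reason, each curve is its projective model minus the periodic points. Thus they are all elliptic, all isomorphic to $\Aff^1$, or all isomorphic to $\Gm$.

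\emph{Case 2: the $\Gamma_j^\circ$ are elliptic, or copies of $\Aff^1$, or copies of $\Gm$ with twist zero.} Let $W$ be the subscheme $m\sum\Gamma_j^\circ$, with $m$ as in the proof of Lemma \ref{lem:matrix}. We claim that $\sigma|_W$ lies in an algebraic group $H$ acting on $W$. In the elliptic case $W$ is a projective curve. The graphs of the automorphisms preserving its components all have the same Hilbert polynomial, so these automorphisms form an algebraic group.

In the affine cases, each component of $W$ has coordinate ring $k[t][y]/(y^m)$ or $k[t^{\pm1}][y]/(y^m)$. Modulo $y$, the function $\sigma^*t$ is $t+1$ or $qt$, and $\sigma^*y\equiv uy\pmod{y^2}$ with $u$ constant. Give $t^iy^l$ the weight $|i|-Nl$. For large $N$, the map $\sigma^*$ preserves the resulting increasing filtration by finite-dimensional spaces. We take for $H$ the Zariski closure of the group generated by $\sigma^*$ on a piece that generates the ring.

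The function $\phi^*[h^*f]_l(x)$ is regular in $(h,x)\in H\times C$ on the open set where no $h(\phi(x))$ lies above $S$. So (a) and (b) concern constructible conditions on $\sigma^n\in H$, and Corollary \ref{cor:group} applies.

We may now assume that $\Gamma_1$ has nonzero twist, and we use the coordinates $(t,w)$ of Proposition \ref{prop:twist}. Inverting $t$ if necessary, write $A=ct^a$ with $a>0$, and $(\sigma^n)^*w=\alpha_nw+\beta_n$. Each map $\Gamma_j^\circ\to\Gamma^\circ=\Gm$ is a monomial in $t$, and equivariance forces a common exponent $e$, which we may take to be positive. Hence $C=\{t\in\Gm:h(t)\ne0\}$ for a polynomial $h$, and $\phi(t)=\lambda_\phi t$ for constants $\lambda_\phi$. A point $t\in\Gm$ is $n$-admissible exactly when $g_n=h(t)h(q^nt)$ is nonzero there. After enlarging $S$, powers of $g_n$ clear all denominators that occur below.

\emph{Case 3: $b=0$, and the $\Gamma_j$ are among $w=0$ and $w=\infty$.} Take $y=y_j=w^{\pm1}$. If $f=\sum f_l(t)y^l$, then
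\[
(\sigma^n)^*f=\sum f_l(q^nt)\,\alpha_n^{\pm l}\,y^l .
\]
Changing to the coefficient field that contains $\theta$ applies fixed differential operators to these coefficients. After clearing denominators, the entries of $\mathbf A_n$ are thus polynomials in $n$, $t^{\pm1}$, $q^{\pm n}$, the $\lambda_\phi^{\pm n}$, and $\alpha_n^{\pm1}$. Fix a square root of $q$ and substitute $t=q^{-(n-1)/2}t'$. Then $\alpha_n=(ct'^a)^n$. So the entries become exponential sequences in $t'\in\Gm$, and $g_n$ becomes one with constant bases. Corollary \ref{cor:AR} applies.

\emph{Case 4: $\Gamma_1$ is the only curve above $\Gamma$.} Put $y=1/w$, $O=\cO_{X,\Gamma}$ and $\widetilde O=k(t)[y]_{(y)}$. The residue field of $O$ is $k(t^e)$. We claim that $t^e\in O$. If not, there is a largest $l\ge1$ with $t^e\in O+y^l\widetilde O$. Put $O'=O+y^{l+1}\widetilde O$ and $E=\{g\in k(t):gy^l\in O'\}$. Then $t^e\equiv gy^l\pmod {O'}$ for some $g\notin E$. Applying $(\sigma^n)^*$ gives
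\[
g-q^{-en}\alpha_n^{-l}g(q^nt)\in E\qquad(n\in\ZZ).
\]
The set $E$ is a $k(t^e)$-subspace of $k(t)$, so it is $t$-adically closed. Letting $n\to-\infty$ gives $g\in E$, a contradiction.

We may therefore take $\theta=t^e$, so that the coefficient field is $k(t)$. For $f=\sum f_l(t)y^l$ we have
\[
(\sigma^n)^*f=\sum f_l(q^nt)\Bigl(\frac y{\alpha_n+\beta_ny}\Bigr)^l .
\]
The maps $\phi$ are $t\mapsto\zeta t$ with $\zeta^e=1$. Replacing $\sigma$ by $\sigma^e$ at the outset, we may assume that $e$ divides $a$, so that $\alpha_n(\zeta t)=\alpha_n(t)$. After clearing denominators, the entries of $\mathbf A_n$ are polynomials in $t^{\pm1}$, $q^{\pm n}$, $\alpha_n^{\pm1}$ and the $\beta_n(\zeta t)$. Now (a) and (b) follow from Proposition \ref{prop:q}, applied to the vector $(b(\zeta t))_\zeta$.
\end{proof}

\section{Theorem \ref{thm:main} when $\sigma$ lies in an algebraic group}\label{sec:group}

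We use the generic flatness argument of \cite[\S6]{BSS}. Smoothness is used there to obtain a finite resolution, but for a fixed $i$ only three terms matter.

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Let $\mu,\mathrm{pr}:G\times X\to X$ be the action and the projection. Take a possibly infinite resolution $\cF_\bullet$ of $\M$ by vector bundles, and put $\mathcal C_\bullet=\mu^*\cF_\bullet\otimes\mathrm{pr}^*\N$. Its fibre over $g\in G$ computes $\shTor^X_\bullet(g^*\M,\N)$. Restrict $\mathcal C_\bullet$ to $G'\times X$, where $G'\subseteq G$ is a closed subvariety. By generic flatness, the formation of $H_i(\mathcal C_\bullet)$ commutes with passage to fibres over a dense open subset of $G'$. The image in $G'$ of the support of $H_i(\mathcal C_\bullet)$ is constructible. By noetherian induction, $\{g:\shTor_i^X(g^*\M,\N)\ne0\}$ is constructible, and Corollary \ref{cor:group} applies.
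\end{proof}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

As in \cite{Bell}, we arrange for $\Tor_1$ to detect a common zero of two polynomials. Here the singularity takes the place of the third dimension.

Let $C_0$ be the projective curve obtained by gluing $\spec k[w]$ to $\spec(k+y^5k[y])$ along $y=1/w$. The translation $w\mapsto w+\beta$ sends $y$ to $y'=y/(1+\beta y)$, so the additive group acts on $C_0$. Put
\[
X=\Gm\times C_0,\qquad \sigma(t,w)=(t^2,w+t).
\]
This is an automorphism followed by squaring on the first factor, so it is finite \'etale of degree two. For $n\geq1$ we have $\sigma^n(t,w)=(s,w+\beta)$, where
\[
s=t^{2^n},\qquad\beta=t+t^2+t^4+\dots+t^{2^{n-1}}.
\]

Let $R=k[t^{\pm1}]$, $O=R+y^5R[y]$ and $E=R[y]/(y^5)$. For an $R$-submodule $A\subseteq E$, let $I_A$ be $y^5$ times the preimage of $A$ in $R[y]$. This is an ideal of $O$, and it defines a closed subscheme of $X$ supported on $y=0$. Suppose that $A$ contains a unit of $E$ and that $A\cap B=0$. Then $I_A\cap I_B=y^{10}R[y]$, while $I_AI_B$ is $y^{10}$ times the preimage of $AB$. Hence
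\begin{equation}\label{eq:torAB}
\Tor_1^O(O/I_A,O/I_B)=(I_A\cap I_B)/I_AI_B\cong E/AB.
\end{equation}
Let $Y$ and $Z$ be defined by $I_A$ and $I_B$, where
\[
A=\ang{1,\ y+ty^3},\qquad B=\ang{1,\ y-ty^3,\ y^2}.
\]

\begin{lemma}
For $n\ge1$ we have $\shTor_1^X((\sigma^n)^*\cO_Y,\cO_Z)\cong R/(s-t,\beta)$.
\end{lemma}

\begin{proof}
The pullback of $Y$ is defined by $I_{A_n}$, where $A_n=(1+\beta y)^{-5}\ang{1,f}$ and $f=y'+sy'^3$. The map $\sum b_iy^i\mapsto(b_3+tb_1,b_4)$ identifies $E/B$ with $R^2$. It sends the two generators of $A_n$ to
\[
(-35\beta^3-5t\beta,\ 70\beta^4),\qquad(21\beta^2+s+t,\ -56\beta^3-8s\beta).
\]
Their determinant is $10\beta^2(49\beta^4+21\beta^2(s+t)+4st)$, which is a positive integer at $t=1$. So $A_n\cap B=0$, and \eqref{eq:torAB} applies.

Up to a unit of $E$, the module $A_n$ equals $\ang{1,\tilde f}$, where
\[
\tilde f=f/(1-\beta f)=y+sy^3-s\beta y^4 .
\]
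Thus $E/A_nB\cong E/(B+\tilde fB)$. The three generators of $\tilde fB$ have images $(s+t,-s\beta)$, $(0,s-t)$ and $(1,0)$ in $R^2$. Since $s$ is a unit, the quotient is $R/(s-t,\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
By the lemma, the set in question is
\[
T=\Bigl\{n\ge1:\ \sum_{j=0}^{n-1}\zeta^{2^j}=0\text{ for some }\zeta\text{ with }\zeta^{2^n-1}=1\Bigr\}.
\]
We first show that $T$ contains no prime. If $n$ is prime, then every prime factor of $2^n-1$ exceeds $n$. By Mann's theorem \cite{Mann}, in a minimal vanishing sum of at most $n$ roots of unity, the order of the ratio of two terms has no prime factor exceeding $n$. So all terms of a minimal vanishing subsum would be equal, which is impossible.

Next, let $\ell$ be a prime and $p$ a prime factor of $2^\ell-1$, so that $p>\ell$. Write $2^\ell=1+p^eu$ with $p\nmid u$, and let $\zeta$ have order $p^{e+1}$. Then $2^{i\ell}\equiv1+ip^eu\pmod{p^{e+1}}$. Hence $\zeta^{2^{p\ell}-1}=1$ and
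\[
\sum_{j=0}^{p\ell-1}\zeta^{2^j}=\sum_{j=0}^{\ell-1}\zeta^{2^j}\sum_{i=0}^{p-1}\bigl(\zeta^{2^jp^eu}\bigr)^i=0 .
\]
So $p\ell\in T$. Suppose that $T$ is eventually periodic with period $N$. For large $\ell$, the number $p\ell$ is prime to $N$, and $T$ contains all large integers congruent to it modulo $N$. By Dirichlet's theorem $T$ then contains a prime, a contradiction.
\end{proof}

\appendix
\section{An Ailon-Rudnick theorem in codimension two}

We keep the notation of Theorem \ref{thm:AR}. Let $\overline C$ be the projective model of $C$, and fix a nonconstant $t\in\cO(C)$. Let $E$ be the coordinate ring of $C\times\Aff^1\times\Gm^s$, and let $y_1,\dots,y_r$ be the coordinates on $\Gm^r$. For $F=\sum a_my^m\in E[y^{\pm1}]$, put
\[
F_n=F\circ\gamma_n=\sum_m a_m(\cdot,n,c^n)\,v^{nm}\in\cO(C).
\]

We begin with a multiplicity estimate, proved by the Wronskian method of \cite{BM}.

\begin{lemma}\label{lem:wronski}
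If $F\ne0$, then for almost all $n$ we have $F_n\ne0$ and
\[
\ord_PF_n=\min_{a_m\ne0}\ord_Pv^{nm}+O(1),
\]
uniformly in $n$ and in $P\in\overline C$.
\end{lemma}

\begin{proof}
For almost all $n$, each nonzero $a_m$ gives a nonzero function $a_m(\cdot,n,c^n)$ of bounded degree. Let $g_1,\dots,g_N$ be linearly independent terms of $F_n$, and let $g$ be a linear combination of them with nonzero coefficients. The functions $g_j'/g_j$, where $'=d/dt$, have bounded degree. So the Wronskian of the $g_j$ is $g_1\cdots g_N$ times a nonzero function of bounded degree. Replacing any one $g_j$ by $g$ only scales the Wronskian, and differentiation lowers orders by a bounded amount. Hence $\ord_Pg\le\ord_Pg_j+O(1)$ for every $j$.

It remains to see that all the terms of $F_n$ are linearly independent. Applying the last inequality to a minimal relation would give $n\ord_Pv^{m-m'}\le O(1)$ for all $P$, for some $m\ne m'$. This is false for large $|n|$, since $v^{m-m'}$ has both zeros and poles.
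\end{proof}

\begin{proof}[Deduction of Corollary \ref{cor:AR} from Theorem \ref{thm:AR}]
After passing to residue classes, the bases generate a free abelian group, which has a basis $c_1,\dots,c_s,v_1,\dots,v_r$ as in the theorem. The sequences then have the form $F_n$, and $g$ comes from a nonzero element of $E$. Lemma \ref{lem:wronski} gives the first assertion. For the second, consider one component $Z\neq\spec E[y^{\pm1}]$ of the common zero locus; the whole space is a trivial case.

If $Z$ has codimension at least two, apply Theorem \ref{thm:AR}, and then the Skolem-Mahler-Lech theorem at each point of the finite set. If $Z$ is the preimage of a hypersurface in $\spec E$, then the condition on $(n,c^n)$ is constructible. Otherwise, there is $0\ne\delta\in E$ such that, where $\delta\ne0$, the set $Z$ is defined by one polynomial $F$ with at least two terms. By Lemma \ref{lem:wronski}, the orders of $F_n$ on $\overline C\smallsetminus C$ sum to at most $-|n|+O(1)$, and the zeros of $F_n$ in $C$ have bounded multiplicity. So the number of distinct zeros tends to infinity. Since $\delta_ng_n$ has boundedly many zeros, almost all $n$ qualify.
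\end{proof}

The proof of Theorem \ref{thm:AR} rests on a degree bound over $\Qbar$, for which we recall three results. Let $h$ be the absolute logarithmic Weil height, and let $n_w$ be the usual weights of the places of a number field. Let $\mu(V)$ be the essential minimum of $h$ on a variety $V$. For a nonzero Laurent polynomial $F$, put $\mathrm m(F)=\sum n_w\log M_w(F)$, where $M_w$ is the Mahler measure at infinite places and the Gauss norm at finite places. The function $\mathrm m$ is nonnegative, additive on products, and invariant under monomial changes of variables. By Jensen's formula, it does not increase when $F$ is replaced by the sum of its terms on a face of its Newton polytope.

\begin{enumerate}
\item[(Z)] (Zhang \cite[\S1]{Zh}; see \cite{DP} for the identification of $\mathrm m(F)$ with the normalized height.) Let $V=\{F=0\}\subset\Aff^N$ be a hypersurface over a number field $K$, with $F$ absolutely irreducible. Then $\mu(V)\le\mathrm m(F)/\deg F$. If $\mathrm m(F)>0$, there are $D\ge1$ and a polynomial $P$ over $K$ of degree at most $D$, not vanishing identically on $V$, such that
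\[
\sum_wn_w\log\sup_{z\in V(\mathbb C_w)}\frac{|P(z)|_w}{\max(1,|z_1|_w,\dots,|z_N|_w)^D}\le-\frac{D\,\mathrm m(F)}{2N\deg F}.
\]
\item[(B)] (Bombieri-Zannier \cite{BZ}.) If a curve in $\Gm^2$ is not a translate of a subtorus, then its essential minimum is bounded below by a positive constant depending only on its degree.
\item[(F)] (Faltings' product theorem, in the form of the Corollary to Theorem 1 of \cite{Ev}.) Given $d$ and $\varepsilon>0$, there is $\kappa$ with the following property. Let $Q\neq0$ be a form of bidegree $(\delta_1,\delta_2)$ on $\PP^1\times\PP^d$ over a number field $K$, with $\delta_1\ge\kappa\delta_2$. Suppose that at some point all Taylor coefficients of $Q$ of order $(a,b)$ with $a/\delta_1+|b|/\delta_2<\varepsilon$ vanish. Then the point lies on a product $Z_1\times Z_2\ne\PP^1\times\PP^d$ of subvarieties of degree at most $\kappa$, defined over an extension of $K$ of degree at most $\kappa$.
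\end{enumerate}

Call a family of varieties or polynomials over $\Qbar$ \emph{bounded} if its members have bounded degree and are defined over number fields of bounded degree. No condition is imposed on heights.

\begin{proposition}\label{prop:degree}
Let $k=\Qbar$. For $n$ in an infinite set of positive integers, let $x_n\in C$ be points of bounded height. Suppose that the points
\[
\xi_n=(t(x_n),v_1(x_n)^n,\dots,v_r(x_n)^n)\in\Aff^{1+r}
\]
lie on a bounded family of varieties $W_n$ of dimension at most $r-1$. Then the $x_n$ have bounded degree.
\end{proposition}

\begin{proof}
Suppose not. Passing to a subsequence, we assume that the degree of $x_n$, and hence of $t(x_n)$, tends to infinity. Choose a further subsequence and the bounded family $W_n$ so that $d=\dim W_n$ is as small as possible. Minimality gives:
\begin{equation}\label{eq:generic}
\begin{gathered}
\text{if $(Q_n)$ is a bounded family of polynomials with $Q_n(\xi_n)=0$,}\\
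\text{then $Q_n$ vanishes on $W_n$ for large $n$.}
\end{gathered}
\end{equation}
Let $K_n$ be a field of bounded degree over which $C,t,v,W_n$ are defined. Write $y_0,\dots,y_r$ for the coordinates. The function $y_0$ is nonconstant on $W_n$, since $t(x_n)\notin K_n$. After renumbering and passing to a subsequence, $y_0,\dots,y_{d-1}$ is a transcendence basis of $\Qbar(W_n)$. As $d+1\le r$, we may project to the coordinates $y_0,\dots,y_{d+1}$ and assume that $r=d+1$. This preserves \eqref{eq:generic}.

For $j=d,d+1$, let $G_j(y_0,\dots,y_{d-1},y_j)$ be the irreducible relation that holds on $W_n$. These polynomials form a bounded family. By \eqref{eq:generic}, $\partial G_j/\partial y_j$ is nonzero at $\xi_n$. Also by \eqref{eq:generic}, $G_j$ is, up to a scalar, the only polynomial of at most its degree in these variables that vanishes at all $K_n$-conjugates of $\xi_n$. Since $h(\xi_n)=O(n)$, Cramer's rule gives $h(G_j)=O(n)$.

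\emph{Step 1: a hypersurface of large height.} Let $V_n\subset\Aff^{d+2}$ be the closure of the image of $C\times W_n$ under
\[
z=(y_0,\ y_1v_1^{-n},\ \dots,\ y_{d+1}v_{d+1}^{-n}).
\]
We show that $V_n$ is a hypersurface, whose irreducible equation $R_n$ satisfies
\begin{equation}\label{eq:big}
\deg R_n\ll n,\qquad\mathrm m(R_n)\gg n^2 .
\end{equation}

Take a real valuation $\omega$ of $\Qbar(W_n)$, trivial on $\Qbar$, such that $\omega(y_0),\dots,\omega(y_{d-1})$ are linearly independent over $\QQ$. Its residue field is $\Qbar$. The lattice $\{m\in\ZZ^{d+2}:\omega(y^m)=0\}$ is saturated of rank two. It contains two independent vectors of bounded size, since each $G_j$ has two monomials of equal value. So we may assume that it is independent of $n$, with basis $m,m'$. Put $u=\prod_{i\ge1}v_i^{-m_i}$ and $u'=\prod_{i\ge1}v_i^{-m'_i}$. Since $\omega(y_0)\ne0$, these are multiplicatively independent modulo constants. The curve $C'\subset\Gm^2$ parametrized by $(u,u')$ is therefore not a translate of a subtorus.

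Extend $\omega$ to $\Qbar(C\times W_n)$, trivially on $\Qbar(C)$. Then $\omega(z_i)=\omega(y_i)$. The residues of $z^m$ and $z^{m'}$ are constant multiples of $u^n$ and $u'^n$, so they parametrize a translate $C'_n$ of $[n]C'$. By Abhyankar's inequality, $\dim V_n=d+1$. The bihomogeneous B\'ezout theorem on $C\times W_n$ then gives $\deg V_n\ll n$.

The terms of $R_n$ of least value lie on a face of its Newton polytope. Their sum is a monomial times a nonzero Laurent polynomial in $z^m,z^{m'}$, which vanishes on $C'_n$. By (Z) and the properties of $\mathrm m$, we get $\mathrm m(R_n)\ge\mu(C'_n)\deg C'_n$. The stabilizer of $C'$ is finite, so $[n]$ has bounded degree on $C'$, and $\deg C'_n\gg n$. Moreover $C'_n$ is the image under $[n]$ of a translate of $C'$, so $\mu(C'_n)\gg n$ by (B). This proves \eqref{eq:big}.

Now (Z) provides $D$ and a polynomial $P$ over $K_n$ for which the sum in (Z) is at most $-\varepsilon Dn$. Here $\varepsilon\in(0,1)$ is independent of $n$. Put $f=P(z)$, a nonzero function on $C\times W_n$.

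\emph{Step 2: $f$ vanishes to high order at $(x_n,\xi_n)$.} Use the local coordinates $\tau=t-t(x_n)$ on $C$, and $\eta_i=y_i-y_i(\xi_n)$, $0\le i<d$, on $W_n$.

We need the implicit function theorem with bounds. Let $G(X,Y)$ have bounded degree, and suppose that $G=0\ne\partial_YG$ at $\xi=(X_0,Y_0)$, with $Y_0\ne0$. Let $H_w\geq1$ be the largest absolute value of a Taylor coefficient of $G/\partial_YG(\xi)$ at $\xi$. By the contraction principle, the implicit function converges and satisfies $|Y-Y_0|_w\le|Y_0|_w$ on the open polydisc of radius
\[
\rho_w=\epsilon_w\min(1,|Y_0|_w)H_w^{-2}.
\]
Here $\epsilon_w=1$ at finite places, and $\epsilon_w$ is a fixed small constant at infinite places. Note that $\sum n_w\log\rho_w^{-1}=O(h(G)+h(\xi)+1)$.

Apply this to $y_d$ and $y_{d+1}$, and shrink the radii so that they are also at most $|y_i(\xi_n)|_w$ for $1\le i<d$. We get radii $\rho'_w$ for $\eta$ with $\sum n_w\log\rho_w'^{-1}=O(n)$. Apply it also to the $v_i^{-1}$, viewed as algebraic functions of $t$. Since $x_n$ has bounded height, we get radii $\rho_w$ for $\tau$ with $\sum n_w\log\rho_w^{-1}=O(1)$. At the infinite places, shrink $\rho_w$ by the factor $\varepsilon/2$. Schwarz's lemma then gives $|v_i(x_n)/v_i|_w\le1+\varepsilon/2$.

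For $i\ge1$ we have $z_i(x_n,\xi_n)=1$. So on the resulting polydisc, $|z_i|_w\le1$ at finite places and $|z_i|_w\le2e^{\varepsilon n/2}$ at infinite places. The coordinate $z_0$ stays within distance $1$ of $t(x_n)$, which has bounded height. Suppose that the coefficient of $\tau^a\eta^b$ in $f$ is nonzero. Cauchy's inequalities and the product formula give
\[
0\le-\varepsilon Dn+D\bigl(\varepsilon n/2+O(1)\bigr)+O(a)+O(n|b|).
\]
For large $n$, every term of $f$ therefore satisfies
\begin{equation}\label{eq:index}
a/n+|b|\gg D .
\end{equation}

\emph{Step 3: the zero estimate.} Fix a nonzero polynomial $\ell(t)$ such that the $\ell v_i^{-1}$ are integral over the polynomial ring in $t$. Let $g$ be the product of the leading coefficients of $G_d$ and $G_{d+1}$ in $y_d$ and $y_{d+1}$. Then $f_1=\ell^{Dn}g^Df$ is integral over $\mathcal R=K_n[t,y_0,\dots,y_{d-1}]$. Let $Q\in\mathcal R$ be its norm from $K_n(C\times W_n)$, an extension of bounded degree. Then $Q\ne0$, and estimating poles at infinity gives $\deg_tQ\ll Dn$ and $\deg_yQ\ll D$. Since $Q\in f_1\mathcal R[f_1]$, the terms of its Taylor expansion also satisfy \eqref{eq:index}.

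Homogenize $Q$ to bidegree $(\kappa'Dn,\kappa'D)$, for a suitable constant $\kappa'$. For large $n$, (F) places the point $(t(x_n);y_0(\xi_n),\dots,y_{d-1}(\xi_n))$ on a bounded family of proper products $Z_1\times Z_2$. If $Z_1$ is a point, then $t(x_n)$ has bounded degree. If $Z_2\ne\PP^d$, then \eqref{eq:generic} fails. Either way we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:AR}]
By symmetry it suffices to consider $n>0$. The points of $\spec E$ over which $Z$ contains the whole torus form a closed set of codimension at least two. Its image in $\Aff^1\times\Gm^s$ is not dense. So, for large $n$ and $x\in\gamma_n^{-1}(Z)$, one of a fixed finite set of equations of $Z$ has a coefficient that is nonzero at $(x,n,c^n)$. We obtain a minimal vanishing sum of at least two nonzero terms,
\begin{equation}\label{eq:sum}
\sum_ma_m(x,n,c^n)\,v^m(x)^n=0 .
\end{equation}

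\emph{The case $k=\Qbar$.} We use \cite[Theorem 1.5]{AMZ}. It says that, for nonzero rational functions $f_1,\dots,f_N$ on $C$ that are not all proportional, there is a constant $\kappa$ with the following property: if $n\geq\kappa$ and $\sum\alpha_if_i(x)^n=0$ with no proper vanishing subsum, then $h(x)\le Nh(\alpha)/n+\kappa$. In \eqref{eq:sum} we have $h(\alpha)=O(h(x)+n)$. So $h(x)$ is bounded for large $n$.

There is $0\ne\delta\in E$ such that the fibres of $Z\to\spec E$ over $\delta\ne0$ have dimension at most $r-2$. If $\delta_n(x)=0$ and $n$ is large, then $x$ has bounded degree. Otherwise $(x,v(x)^n)$ lies on a component of dimension at most $r-1$ of the fibre of $Z$ over $(n,c^n)$. These components form a bounded family, so Proposition \ref{prop:degree} bounds the degree of $x$ for large $n$. Northcott's theorem completes this case.

\emph{The general case.} Fix a nonzero equation $F$ of $Z$. Since $F_n\ne0$ for large $n$, the points in question are algebraic over any field of definition. So we may assume that $k$ has finite transcendence degree, and argue by induction on it. Let $k$ be the algebraic closure of $K=k_0(B)$, where $B$ is a smooth curve, the theorem is known over the algebraically closed field $k_0$, and all data are defined over $K$. After shrinking $B$ and passing to a finite cover, $\overline C$ spreads out to a smooth family over $B$ in which $\overline C\smallsetminus C$ is a disjoint union of sections. The remaining data spread out as well, with $Z_b$ of codimension at least two and the nonzero coefficients of $F$ nonzero on every fibre.

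Call $b\in B(k_0)$ \emph{good} if the $c_i(b)$ are multiplicatively independent. There are infinitely many good points, by N\'eron's specialization argument, which we recall. Descend to a finitely generated field $K_0$, fix a nonconstant map $\pi:B\to\PP^1$ over $K_0$, and let $\Lambda=\ang{c_1,\dots,c_s}$. For a large prime $\ell$, the group $\Lambda/\Lambda^\ell$ injects into $K_0(B)^*/K_0(B)^{*\ell}$, and no extension of $K_0$ of degree at most $\deg\pi$ contains a primitive $\ell$th root of unity. By Hilbert's irreducibility theorem, the injectivity persists at infinitely many $b\in\pi^{-1}(K_0)$. The kernel of specialization on $\Lambda$ is then $\ell$-divisible, hence trivial.

For each good $b$, induction gives a finite set $\Phi_b\subset\overline C_b$, containing the boundary, into which $\gamma_n^{-1}(Z)$ specializes for large $n$. The divisor of $F_n$ specializes to that of $F_{n,b}$. By Lemma \ref{lem:wronski}, applied to both fibres, boundedly many zeros of $F_n$ in $C$ specialize to any one point of $\overline C_b$; at a boundary point the two main terms cancel. So $\gamma_n^{-1}(Z)$ has bounded cardinality, and its points have bounded degree over $K$.

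Let $x$ be such a point, and let $B_x$ be the smooth projective curve with function field $K(x)$. Let $H$ be one plus the degree of $t(x)$ as a function on $B_x$. Fixed functions on $C$ take values of degree $O(H)$ at $x$. By Castelnuovo's inequality, $B_x$ has genus $O(H)$. The terms of \eqref{eq:sum} have $O(H+n)$ distinct zeros and poles on $B_x$. By the theorem of Brownawell and Masser \cite{BM}, in a minimal vanishing sum of bounded length, the ratio of two terms has degree at most a constant times the sum of the genus and the number of distinct zeros and poles. Here such a ratio has degree at least $n(\varepsilon H-O(1))-O(H+n)$, for a fixed $\varepsilon>0$. So $H$ is bounded for large $n$.

The values $t(x)$ thus define irreducible curves of bounded bidegree in $\overline B\times\PP^1$. Two distinct such curves meet in at most $I$ points, for some constant $I$. Choose $I+1$ good points $b$. For large $n$, the fibre of such a curve over each chosen $b$ is a nonempty subset of the finite set $t(\Phi_b)$, and these fibres determine the curve. Hence only finitely many points $x$ occur.
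\end{proof}

\end{document}
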